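\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\tet}{\vartheta}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{{\rm e}}
\newcommand{\ltwo}{{\rm l}^2(\Z^+)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Proof}{\textbf{\underline{Proof}.}\ }
\newcommand{\fin}{\hspace*{\fill} $\, \blacksquare$}

\title[Second order spectra]
{An elementary bound for second order spectra of discrete
Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a discrete Schr\"odinger operator on $\ltwo$ whose real
potential is $O(n^{-r-1})$ for some $r>0$. L.~Boulton proved that the
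second order spectrum of $H$ relative to the first $k$ sites lies
within $O(k^{-2r/(2r+35)})$ of the spectrum of $H$. We give a short
proof of this theorem, based on two elementary estimates for one
solution of the three-term recurrence. The same proof yields the
better bound $O(k^{-1}\log k+k^{-(r+1)/2})$, which is optimal for
$r\geq 1$.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Consider on $\ltwo$ the self-adjoint operator $H=H_0+V$, where
\[
 H_0u(n):=u(n+1)+u(n-1),\qquad Vu(n):=v(n)u(n),\qquad u(0)=0,
\]
and $v$ is a real sequence tending to zero. Write
$\LL_k:=\mathrm{span}\{\del_1,\ldots,\del_k\}$ for the sequences
supported on the first $k$ sites, and $P_k$ for the orthogonal
projection onto $\LL_k$. The second order spectrum of $H$ relative to
$\LL_k$ is
\[
 \Spec_2(H;k):=\{z\in\C\,:\,P_k(H-z)^2u=0
 \text{ for some } 0\neq u\in\LL_k\}.
\]
This notion is due to E.B.~Davies \cite{Da}. E.~Shargorodsky \cite{Sh1}
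turned it into a method for locating the spectrum of a self-adjoint
operator. Its convergence to isolated eigenvalues is by now well
understood \cite{Bo2,BoSt}, but for general operators and subspaces
the limit may contain many non-real points \cite{Sh2}.

For the operator $H$, under the condition
\begin{equation} \label{decay}
 |v(n)|\leq \frac{a}{n^{r+1}},\qquad n=1,2,\ldots,
\end{equation}
with $a,r>0$, L.~Boulton \cite[theorem~4]{Bo1} found a constant $b>0$
such that
\begin{equation} \label{old}
 \Spec_2(H;k)\subset
 \{z\in\C\,:\,\dist(z,\Spec H)<b/k^{2r/(2r+35)}\}
 \quad\text{for all } k.
\end{equation}
His proof, the only one we know of, treats $(H-z)^2$ as a perturbed
Toeplitz operator. It develops a quantitative stability theory for
finite sections from Widom's formulae and Wiener's theorem, and then
follows the dependence of each constant on $z$.

The aim of this note is to prove \eqref{old} directly. Everything
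comes from the next inequality.

\begin{proposition} \label{key}
Let $v$ be real, with $|v(n)|\leq a$ and $v(n)\to0$. If
$z\in\Spec_2(H;k)$ and $d:=\dist(z,\Spec H)$, then
\[
 d^2\leq 4(a+3)\Big[\,2(a+1)(1+d/4)^{-k/2}+\sup_{n>k/2}|v(n)|\,\Big].
\]
\end{proposition}

The idea is to study $w=(H-z)u$ in place of the null vector $u$. This
sequence solves the three-term recurrence and its squares add up to
zero. The first property makes $w$ concentrate near the site $k$,
where $v$ is small. The second prevents $w$ from being close to a
geometric progression, and this forces $|w(1)|+\|Vw\|$ to be large
unless $d$ is small.

We use two standard facts without proof. By self-adjointness,
\begin{equation} \label{res}
 \|(H-z)f\|\geq \dist(z,\Spec H)\,\|f\|,\qquad f\in\ltwo.
\end{equation}
By Weyl's theorem, the compact perturbation $V$ preserves the
essential spectrum $[-2,2]$ of $H_0$, so
\begin{equation} \label{weyl}
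 [-2,2]\subset\Spec H.
\end{equation}

Several of the devices below are borrowed. Lemma~\ref{l2} is the
exponential weight argument of J.M.~Combes and L.~Thomas \cite{CT} and
S.~Agmon \cite{Ag}. The substitution $z=\zeta+\zeta^{-1}$ in
lemma~\ref{l3} is the one behind the Wiener-Hopf factorization in
\cite[section~4]{Bo1}, and the splitting of the sites at $k/2$ also
occurs in \cite{Bo1}. The sum in \eqref{iso} is a multiple of the
Christoffel-Darboux kernel on the diagonal (see \cite{Si}), although
we need no theory of orthogonal polynomials.

Section~\ref{s2} contains the proof of proposition~\ref{key}. In
section~\ref{s3} we deduce theorem~\ref{main} and
corollary~\ref{cor}, which include \eqref{old}. Section~\ref{s4} is
not needed for these results. It shows by an example that our rate is
optimal when $r\geq1$.

\section{The three-term recurrence} \label{s2}

In this section $v$, $k$, $z$ and $d$ are as in proposition~\ref{key}.
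There is nothing to prove if $d=0$, so we assume $d>0$. Let
$(f,g):=\sum_n f(n)g(n)$, without complex conjugation. The matrix of
$H-z$ is symmetric, so $((H-z)f,g)=(f,(H-z)g)$.

\begin{lemma} \label{l1}
There exists $w\in\LL_{k+1}$, with $\|w\|=1$ and $w(0)=0$, such that
\begin{gather}
 w(n+1)+w(n-1)+v(n)w(n)=zw(n),\qquad 1\leq n\leq k, \label{rec}\\
 \sum_{n=1}^{k+1}w(n)^2=0. \label{iso}
\end{gather}
\end{lemma}
\Proof Take $0\neq u\in\LL_k$ with $P_k(H-z)^2u=0$ and put
$w:=(H-z)u\in\LL_{k+1}$. By \eqref{res}, $w\neq0$, so we may scale $u$
to get $\|w\|=1$. The equation $P_k(H-z)w=0$ is \eqref{rec}. Since
$u\in\LL_k$, it also gives $(w,w)=(u,(H-z)w)=0$. \fin

\medskip

Fix such a $w$. We first show that it is small on the left half of its
support.

\begin{lemma} \label{l2}
$\displaystyle\Big(\sum_{n\leq k/2+1}|w(n)|^2\Big)^{1/2}
\leq 2(1+d/4)^{-k/2}$.
\end{lemma}
\Proof Let $g(n):=(1+d/4)^{\max\{k+1-n,\,0\}}$. Two neighbouring
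values of $g$ differ by at most $d/4$ times the smaller one. Now
$g-1$ vanishes for $n>k$ and $(H-z)w$ vanishes for $n\leq k$, so their
product is zero. Hence the sequence $f:=(g-1)w$ satisfies
\[
 (H-z)f(n)=[g(n+1)-g(n)]\,w(n+1)+[g(n-1)-g(n)]\,w(n-1).
\]
Each of the two sequences on the right has norm at most $(d/4)\|gw\|$.
By \eqref{res},
\[
 d\,(\|gw\|-1)\leq d\,\|f\|\leq\|(H-z)f\|\leq (d/2)\|gw\|.
\]
Thus $\|gw\|\leq2$. It remains to note that $g(n)\geq(1+d/4)^{k/2}$
for $n\leq k/2+1$. \fin

\medskip

The second estimate goes in the opposite direction.

\begin{lemma} \label{l3}
Let $\eps:=|w(1)|+\|Vw\|$. Then $d^2\leq4\eps(\eps+2)$.
\end{lemma}
\Proof By \eqref{weyl}, $z\notin[-2,2]$. Thus $z=\zeta+\zeta^{-1}$ for
some $\zeta=\rho\e^{i\tet}$ with $0<\rho<1$. Define $y\in\LL_{k+1}$ by
\[
 y(n):=w(n-1)-\zeta w(n),\qquad 1\leq n\leq k+1.
\]

\underline{Step 1}: an upper bound for $\|y\|$. We have
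$y(1)=-\zeta w(1)$, and \eqref{rec} can be rewritten as
\[
 y(n+1)=\zeta\,[\,y(n)+v(n)w(n)\,],\qquad 1\leq n\leq k.
\]
The triangle inequality gives $\|y\|\leq\rho(\|y\|+\eps)$, that is,
$(1-\rho)\|y\|\leq\rho\eps$.

\underline{Step 2}: a lower bound for $\|y\|$. Put
$h(n):=w(n-1)^2-\zeta^2w(n)^2$. From \eqref{iso}, $\|w\|=1$ and
$w(0)=w(k+2)=0$ we get
\[
 \sum_{n=1}^{k+2}h(n)=0\qquad\text{and}\qquad
 \sum_{n=1}^{k+2}|h(n)|\geq 1-\rho^2.
\]
The first relation shows that $|h(k+2)|\leq\sum_{n=1}^{k+1}|h(n)|$.
For $n\leq k+1$ we have $h(n)=y(n)[w(n-1)+\zeta w(n)]$. So, by the
Cauchy-Schwarz inequality,
\[
 1-\rho^2\leq 2\sum_{n=1}^{k+1}|h(n)|\leq 2(1+\rho)\|y\|,
\]
that is, $1-\rho\leq2\|y\|$.

\underline{Step 3}: comparison. The two bounds give
$(1-\rho)^2\leq2\rho\eps$, or $\rho+\rho^{-1}\leq2+2\eps$. By
\eqref{weyl},
\[
 d\leq|z-2\cos\tet|
 =|(\rho-1)\e^{i\tet}+(\rho^{-1}-1)\e^{-i\tet}|\leq\rho^{-1}-\rho.
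\]
Therefore $d^2\leq(\rho+\rho^{-1})^2-4\leq4\eps(\eps+2)$. \fin

\medskip

\textbf{\underline{Proof} [of proposition \ref{key}].} As
$\eps\leq a+1$, lemma~\ref{l3} gives $d^2\leq4(a+3)\eps$. Split $w$
into its parts on $n\leq k/2+1$ and on $n>k/2+1$. Applying
lemma~\ref{l2} to the first part, which includes $w(1)$, we find
\[
 \eps\leq 2(a+1)(1+d/4)^{-k/2}+\sup_{n>k/2}|v(n)|.
\]
The two inequalities together are the assertion. \fin

\section{The rate of convergence} \label{s3}

We now insert the decay of the potential into proposition~\ref{key}.

\begin{theorem} \label{main}
Assume \eqref{decay}. There is a constant $c>0$, depending only on $a$
and $r$, such that
\[
 \dist(z,\Spec H)\leq c\,\max\left\{\frac{\log k}{k},\,
 \frac{1}{k^{(r+1)/2}}\right\}
\]
for all $k\geq1$ and all $z\in\Spec_2(H;k)$.
\end{theorem}

\begin{corollary} \label{cor}
Assume \eqref{decay}, and let $0<q<1$ satisfy $q\leq(r+1)/2$. There is
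a constant $b>0$, depending only on $a$, $r$ and $q$, such that
\[
 \Spec_2(H;k)\subset\{z\in\C\,:\,\dist(z,\Spec H)<b/k^q\}
 \quad\text{for all } k\geq 1.
\]
In particular \eqref{old} holds.
\end{corollary}

If $r\geq1$, every $0<q<1$ is allowed. In \cite[corollary~5]{Bo1} this
conclusion is reached for potentials which satisfy \eqref{decay} with
$r$ arbitrarily large.

\medskip

\textbf{\underline{Proof} [of theorem \ref{main}].} Let
$d:=\dist(z,\Spec H)$. If $(1+d/4)^{k/2}\geq k^{r+1}$, then
proposition~\ref{key} and \eqref{decay} give
\[
 d^2\leq 4(a+3)(2a+2+2^{r+1}a)\,k^{-(r+1)}.
\]
Otherwise $1+d/4<\e^s$, where $s:=2(r+1)k^{-1}\log k\leq r+1$. In this
case
\[
 d<4(\e^s-1)\leq 4s\e^s\leq 8(r+1)\e^{r+1}\,k^{-1}\log k.
\]
Either way the required bound holds. \fin

\medskip

\textbf{\underline{Proof} [of corollary \ref{cor}].} Since
$\log k\leq k^{1-q}/(1-q)$, we can take any $b>c/(1-q)$. The exponent
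$q=2r/(2r+35)$ is allowed because $4r\leq(r+1)(2r+35)$. \fin

\section{An example} \label{s4}

The computations in \cite[section~5]{Bo1} suggested a rate
$k^{-1}\log^\alpha k$, for some $\alpha>0$, when $V$ has rank one.
Theorem~\ref{main} gives the upper bound with $\alpha=1$ whenever
$r\geq1$. The zero potential shows that no better bound holds for this
class. We make no claim of optimality for $r<1$.

\begin{proposition}
Let $v=0$, let $k$ be odd and put $M:=2k+3$. Then $\Spec_2(H;k)$
contains a point whose distance from $\Spec H=[-2,2]$ exceeds
$2M^{-1}\log M$.
\end{proposition}
\Proof The function $\cosh Ms-M\cosh s$ is negative at $s=0$ and
positive for large $s$, so it has a zero $s>0$. There
$\e^{Ms}>\cosh Ms>M$. Put $\tet:=\pi/2-is$ and
$z:=2\cos\tet=2i\sinh s$. Then
\[
 \dist(z,[-2,2])=2\sinh s>2s>2M^{-1}\log M.
\]
Define $0\neq w\in\LL_{k+1}$ by $w(n):=\sin n\tet$ for $n\leq k+1$. It
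satisfies \eqref{rec} and, since $M\equiv1 \pmod 4$,
\[
 4(w,w)=M-\frac{\sin M\tet}{\sin\tet}=M-\frac{\cosh Ms}{\cosh s}=0.
\]
By \eqref{res} and \eqref{rec}, $H-z$ maps $\LL_k$ injectively into
the $k$-dimensional space $\{f\in\LL_{k+1}:(f,w)=0\}$, and hence onto
it. This space contains $w$, so $w=(H-z)u$ with $0\neq u\in\LL_k$. Now
\eqref{rec} reads $P_k(H-z)^2u=0$. \fin

\end{document}
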